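\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ls}{\lvert\log\sigma\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\trel}{t_{\mathrm{relax}}}
\newcommand{\Pper}{\Phi^{\mathrm{per}}}

\begin{document}

\title{On the noise-induced passage through an unstable orbit:\\
The first-passage density at all times}
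\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the time at which weak noise drives a nonlinear, non-autonomous scalar
equation from a stable to an unstable orbit. We determine its density,
conditioned on survival, at every instant $t>0$, with a relative error of the
order of the noise intensity $\sigma$. The estimate is uniform in $t$ and in the
forcing, and requires no uniqueness or non-degeneracy of optimal paths. For
periodic forcing, it extends the cycling formula of Berglund and Gentz from
their two-level model to the nonlinear equation, through the initial transient
and beyond Kramers' time. For forcing on the time scale $\sigma^{-2}$, we find
a transition. Below a threshold speed, the frozen rate is multiplied by a Gamma
function and a power of $\sigma$. Above it, the density is carried by paths
lingering at the unstable orbit and contains a factor
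$\e^{\mathrm{const}/\sigma}$, so that it is not of Eyring--Kramers form.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/} 60H10
(primary), 34F05, 60F10 (secondary).}
\noindent{\small{\it Keywords and phrases.\/} Stochastic exit problem,
first-passage density, characteristic boundary, cycling, Gumbel distribution,
metastability, stochastic resonance.}

\section{Introduction}

However weak it is, noise eventually pushes a dynamical system out of a basin
of attraction. The stochastic exit problem asks for the law of the time $\tau$
at which this happens. Large deviations give its exponential order~\cite{FW}.
For gradient systems, the prefactor of the mean transition time is given by the
Eyring--Kramers formula~\cite{Kramers,BEGK}. Bouchet and Reygner~\cite{BR}
predicted a non-reversible version, which Nectoux~\cite{Nectoux} has proved for
drifts with a smooth orthogonal decomposition.

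The picture changes when the basin is bounded by an unstable periodic orbit, as
happens for phase slips and in stochastic resonance. Day~\cite{Day92,Day94}
found that the exit distribution keeps rotating as the noise intensity $\sigma$
decreases, and Maier and Stein~\cite{MS} found related oscillations of the
escape rate. Berglund and Gentz~\cite{BG04} gave a quantitative account of this
\emph{cycling}. They considered the periodic equation
\begin{equation}\label{in1}
\mathrm dy_t=f_0(y_t,t)\dd t+\sigma g(t)\dd W_t ,
\end{equation}
and replaced it by a model which switches between two linear equations. For that
model, under a non-degeneracy condition and several conditions on the shape of
the coefficients, \cite[Theorem~2.3]{BG04} shows that the density of $\tau$ is
\begin{equation}\label{in2}
\mathrm{const}\;\sigma\,\theta'(t)\,
Q\bigl(\theta(t)-\ls\bigr)\,\e^{-R^2/2\sigma^2}
\bigl[1+O(\sigma+\sigma^{-2}\e^{-\lambda t})\bigr].
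\end{equation}
Here $\lambda$ is the Lyapunov exponent, $\theta$ is an intrinsic time and $Q$
is a periodicised Gumbel density. The result holds for
$2\ls\le\lambda t\ll\e^{c/\sigma^2}$ with a small $c$. For earlier times they
give an upper bound, and for later times they conjecture that~\eqref{in2}
persists with a slowly decaying factor.

The sequel~\cite{BG14}, see also~\cite{Ber16}, treats nonlinear elliptic planar
systems with a unique, transversal optimal path. It gives the probability of
exit in a window of fixed width, with errors that vanish in an iterated limit,
and determines the rate at the exponential level. A sharp mean transition time
is obtained in~\cite{Ber21} for exponentially slow forcing. In the physics
literature, instantaneous rates have been derived by formal methods for
periodic forcing~\cite{SDG,LRH,DR}, for more general time
dependence~\cite{GR}, and for the transient of an autonomous
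equation~\cite{Shneidman}.

The present work concerns the density itself, for the nonlinear
equation~\eqref{in1}. Neither the mean of $\tau$ nor an approximation of its
law in total variation says anything about times at which the density is far
below its maximum, and it is at such times that new effects occur. Let $p$ be
the density of $\tau$. Our main result, Theorem~\ref{thm_main}, states that
\begin{equation}\label{in3}
\frac{p(t)}{\PP\{\tau>t\}}=H_\sigma(t)\,[1+O(\sigma)]
\qquad\text{for all }t>0,
\end{equation}
where $H_\sigma(t)$ is an explicit integral over a one-parameter family of
solutions of Hamilton's equations. We assume that the two orbits are hyperbolic
and that the stable one attracts its basin uniformly. The time dependence need
only be measurable, and may vary with $\sigma$.

We evaluate the integral in two cases. Theorem~\ref{thm_per} treats periodic
forcing. It yields~\eqref{in2} for the nonlinear equation, describes how the
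profile builds up, and gives the conjectured decay at large times.
Theorem~\ref{thm_slow} treats forcing on the time scale $\sigma^{-2}$, where the
density undergoes the transition described in the abstract.

\section{Model and results}

\subsection{Orbits and coordinate systems}

Let $y_+(t)$ be a linearly unstable solution of $\dot y=f_0(y,t)$, and let $g$
be bounded and bounded away from zero. Following~\cite{BG04,BG14}, put
\[
\hat v(t)=\int_t^\infty\exp\Bigl\{-2\int_t^r\partial_yf_0(y_+(r'),r')\dd r'
\Bigr\}g(r)^2\dd r,\qquad \theta'(t)=\frac{g(t)^2}{2\hat v(t)} .
\]
We use $x=|y-y_+|/\sqrt{2\hat v}$ as space variable and $\theta$ as time, which
we call $t$ again. Then~\eqref{in1} becomes
\begin{equation}\label{sde}
\mathrm dx_t=f(x_t,t)\dd t+\sigma\dd W_t,\qquad
f(x,t)=x+\beta_2(t)x^2+\beta_3(t)x^3+O(x^4).
\end{equation}
We start at $x_0>0$ at time $0$ and set
\[
\tau=\inf\{t>0: x_t=0\},\qquad N(t)=\PP\{\tau>t\},\qquad
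p=-N',\qquad h=p/N .
\]
The \emph{hazard rate} $h$ determines the density, since
$p(t)=h(t)\exp\{-\int_0^th\}$. In the original time, the density is
$\theta'(t)p(\theta(t))$.

\medskip\noindent{\bf Hypotheses.} There are constants $M\ge1$ and
$(T_\rho)_{\rho>0}$ with the following properties.
\begin{itemize}
\item[H1.] The drift $f$ is measurable in $t$ and smooth in $x$, with locally
bounded derivatives. One has $f(0,t)=0$, $f_x(0,t)=1$,
$|\partial_x^jf|\le M$ for $j\le6$ and $x\le M+3$, and $f\le-1/M$ for $x\ge M$.
\item[H2.] The solution $\bar x$ of $\dot x=f(x,t)$ with $\bar x(0)=x_0$ stays in
$[1/M,M]$, and for $s\le t$,
\[
\alpha(t,s):=\int_s^tf_x(\bar x(r),r)\dd r\le M-(t-s)/M .
\]
\item[H3.] Every solution of $\dot x=f(x,t)$ with $x(s)\in[\rho,M+2]$ satisfies
$|x(t)-\bar x(t)|\le\rho$ for $t\ge s+T_\rho$.
\end{itemize}
We call $\bar x$ the stable orbit. If $f$ is periodic, satisfies H1, and has a
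single positive periodic solution, which is linearly stable, then H2 and H3 hold
for any $x_0>0$ and suitable constants, by monotonicity of the Poincar\'e map.

\subsection{Rays and the lingering factor}

The \emph{action} of a path $\gamma$ is
$\frac12\int(\dot\gamma-f(\gamma,r))^2\dd r$. Its extremals, which we call
\emph{rays}, solve
\begin{equation}\label{ham}
\dot X=f(X,r)+P,\qquad \dot P=-f_x(X,r)P .
\end{equation}
Fix a small $\delta_0>0$ and a level $\delta\in(0,\delta_0/8]$. Our formula has
three ingredients.

First, for $\eta<0$, consider the ray with $(X_0,P_0)=(x_0,\eta)$. Let
$s(\eta)\le\infty$ be the time at which it first reaches $\delta$, and let
$I(\eta)$ be its action up to that time. With $J_r=\partial X_r/\partial\eta$,
put
\begin{equation}\label{weight}
D(\eta)=\Bigl|\frac{P_rJ_r}{2\pi\eta}\Bigr|^{1/2}\quad\text{at }r=s(\eta).
\end{equation}

Second, let $s<t$. Among the paths in $[0,\delta_0]$ from $(\delta,s)$ to
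$(0,t)$, exactly one has least action, and it is a ray
(Lemma~\ref{lem_local}). Let $S(s,t)$ be its action and $\varpi=P_t$ its final
momentum. Regarding $X_s$ as a function of $\varpi$, with $X_t=0$ fixed, put
\begin{equation}\label{defB}
B(s,t)=\Bigl|\frac{\varpi^3}{2\pi P_s\,\partial_\varpi X_s}\Bigr|^{1/2}.
\end{equation}

The third ingredient accounts for paths that stay for a long time at a distance
of order $\sigma$ from the unstable orbit. Let $R_u=|Z_u|$, where $Z$ is the
stationary solution of $\mathrm dZ=-Z\dd u+\mathrm dW$ in $\mathbb R^3$, and let
$\cK(u)=3\operatorname{Cov}(R_0,2R_u^3-R_u)$. Put
\begin{equation}\label{deflambda}
\begin{split}
\lambda_\sigma(r)&=\frac{6\sigma}{\sqrt\pi}\,\beta_2(r)
+\sigma^2\Bigl[6\beta_3(r)-\beta_2(r)\int_0^\infty\cK(u)\beta_2(r+u)\dd u\Bigr],\\
\Lambda(s,t)&=\int_{(s+\ls)\wedge t}^t\lambda_\sigma(r)\dd r .
\end{split}
\end{equation}

\subsection{Main results}

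\begin{theorem}\label{thm_main}
Assume {\rm H1--H3}. If $\delta_0$ is small enough and $0<\delta\le\delta_0/8$,
there are $\sigma_0,C>0$, depending only on $M$, $(T_\rho)$, $\delta_0$ and
$\delta$, such that
\[
\Bigl|\frac{h(t)}{H_\sigma(t)}-1\Bigr|\le C\sigma
\qquad\text{for all $\sigma\le\sigma_0$ and all $t>0$,}
\]
where
\begin{equation}\label{defH}
H_\sigma(t)=\frac1{\sigma^2}\int_{\{s(\eta)<t\}}D(\eta)\,B(s(\eta),t)
\exp\Bigl\{-\frac{I(\eta)+S(s(\eta),t)}{\sigma^2}-\Lambda(s(\eta),t)\Bigr\}\dd\eta .
\end{equation}
\end{theorem}

Assume next that $f$ and $\bar x$ are $T$-periodic. Then $\mu=-\alpha(T,0)/T$ is
the ratio of the moduli of the two Lyapunov exponents. Let $V(s)$ be the least
action of a path from $(x_0,0)$ to $(\delta,s)$ that stays in
$[\delta/10,\infty)$, and put
\[
\Pper(s)=\lim_{n\to\infty}\bigl[V(s+nT)+S(s,s+nT)\bigr],\qquad
I_\star=\min\Pper,\qquad \trel=\Bigl(1+\frac1\mu\Bigr)\ls .
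\]
We write $\cG(x)=\exp\{-\frac12\e^{-2x}\}$ for the Gumbel distribution function
and $Q(x)=\sum_{k\in\mathbb Z}\cG'(x-kT)$ for the cycling profile. In the next
two theorems, constants may depend on the given drift.

\begin{theorem}[Periodic forcing]\label{thm_per}
There are a periodic neighbourhood $\cP\subset\mathbb R$ of the minimisers of
$\Pper$, and bounded periodic functions $\log C_0$, $\theta_-$, $\theta_+$ on
$\cP$, all independent of $\sigma$, such that for all $t\ge\trel$,
\begin{equation}\label{per1}
\begin{split}
h(t)=[1+O(\sigma)]\int_\cP C_0(s)\,\e^{-\Pper(s)/\sigma^2}\,
&\cG\bigl(\mu s-\theta_-(s)-\ls\bigr)\\
&\times\cG'\bigl(t-s-\theta_+(s)-\ls\bigr)\dd s .
\end{split}
\end{equation}
Suppose in addition that $f$ is smooth in $(x,t)$, and that $\Pper$ has a single
minimiser $s^\star$ per period, with $(\Pper)''(s^\star)>0$. Put
$C_\star=C_0(s^\star)[2\pi/(\Pper)''(s^\star)]^{1/2}$. Then for $t=\trel+t'$
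with $t'\ge0$,
\begin{align}
h(t)&=\sigma C_\star\e^{-I_\star/\sigma^2}
Q\bigl(t-s^\star-\theta_+(s^\star)-\ls\bigr)
\bigl[1+O\bigl(\sigma+(1+t')\e^{-2(1\wedge\mu)t'}\bigr)\bigr],\label{per2}\\
N(t)&=[1+O(\sigma)]\exp\bigl\{-[1+O(\sigma)]\,
\sigma C_\star\e^{-I_\star/\sigma^2}\,t/T\bigr\}.\label{per3}
\end{align}
\end{theorem}

Finally, let $f(x,t)=F(x,\Omega\sigma^2t)$ with $\Omega>0$ fixed. We assume that
$F(x,\vt)$ is smooth, periodic in $\vt$ and satisfies H1, and that
$F(\cdot,\vt)$ has a single positive zero $x_-(\vt)$, at which $F_x<0$. We take
$x_0=x_-(0)$. The frozen barrier and the linearising coordinate are
\[
\Delta(\vt)=2\int_0^{x_-(\vt)}F(x,\vt)\dd x,\qquad
\zeta(x,\vt)=x\exp\int_0^x\Bigl(\frac1{F(y,\vt)}-\frac1y\Bigr)\dd y .
\]

\begin{theorem}[Slow forcing]\label{thm_slow}
Fix $\vt>0$ and let $t=\vt/\Omega\sigma^2$. Assume that
$\Xi(\vt')=\Delta(\vt')+2(\vt-\vt')/\Omega$ has a unique minimiser $\vt_\star$
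in $[0,\vt]$. As $\sigma\to0$, the following holds.
\begin{enumerate}
\item {\bf Direct regime:} If $\vt_\star=\vt$ and
$\nu:=\Omega\Delta'(\vt)/2<1$, then
\begin{equation}\label{slow1}
h(t)\sim\frac{|F_x(x_-)|^{1/2}}\pi\,\e^{-\Delta/\sigma^2}\;
\frac{\Gamma(1-\nu)}{\sigma^{2\nu}}\,
\exp\Bigl\{2\Omega\int_0^{x_-}F_\vt\log\zeta\dd x\Bigr\},
\end{equation}
where all functions are evaluated at $\vt$.
\item {\bf Lingering regime:} If $0<\vt_\star<\vt$ and $\Delta''(\vt_\star)>0$,
then for a constant $C>0$,
\begin{equation}\label{slow2}
h(t)\sim\frac C{\sigma^3}\exp\Bigl\{-\frac{\Xi(\vt_\star)}{\sigma^2}
-\frac3{\sqrt\pi\,\Omega\sigma}\int_{\vt_\star}^\vt F_{xx}(0,\vt')\dd\vt'\Bigr\}.
\end{equation}
\end{enumerate}
In both cases $p(t)\sim h(t)$.
\end{theorem}

The proof of Theorem~\ref{thm_main} runs as follows. In
Section~\ref{sec_flux} we write $p(t)$ as the time integral of a current through
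the level $\delta$. The current involves the density $u$ of the surviving paths
and the density $w$ of the remaining passage time. Section~\ref{sec_dens} gives
WKB approximations of both. The main obstacle is that the approximation of $u$
breaks down at caustics, which our hypotheses do not exclude. We show in
Proposition~\ref{prop_var} that caustics keep a fixed distance from every
crossing time which is nearly optimal for the exit at time $t$.
Section~\ref{sec_exit} shows that the other crossing times do not contribute, and
then evaluates the integral.

Several ideas are borrowed. Cutting the passage at an intermediate level is the
strategy of~\cite{BG04}, and conditioning near the characteristic boundary goes
back to~\cite{Day92}. The Feynman--Kac justification of a WKB ansatz in a region
where the action is smooth is that of~\cite{Day87,FJ}. Smoothness of the
quasipotential along minimisers is studied in~\cite{DD}. Integrating over
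initial momenta, which keeps~\eqref{weight} finite at caustics, is the initial
value representation of semiclassical mechanics~\cite{Miller}.

\subsection{Discussion}

\subsubsection*{Time scales}
The three regimes of~\cite{BG04} are covered by the single formula~\eqref{defH}.
It keeps its relative accuracy throughout the transient, even as $t\to0$.
In~\eqref{per1}, the factor $\cG$ describes the filling of the well and the
factor $\cG'$ the delay at the unstable orbit. For $\mu=1$ we recover the
relaxation time $2\ls$ of the two-level model. Equations~\eqref{per2}
and~\eqref{per3} show that cycling persists for all later times, under an
exponential envelope whose rate is known up to a factor $1+O(\sigma)$.

\subsubsection*{Lingering}
The probability of staying close to the unstable orbit without touching it
decays at rate $2+\lambda_\sigma$. If the barrier rises so quickly that the
supply of new paths decays faster than this, then the paths that exit are old
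ones. This is the threshold $\Omega\Delta'=2$, at which the Gamma function
in~\eqref{slow1} has its pole. Beyond it, paths linger for a time of order
$\sigma^{-2}$. The two terms of $\lambda_\sigma$ then contribute to $\log h$ at
orders $1/\sigma$ and $1$, so neither can be dropped from
Theorem~\ref{thm_main}.

\subsubsection*{Size of the error}
The error $O(\sigma)$ in~\eqref{per1} cannot be replaced by $o(\sigma)$. For
autonomous $f$, that would give
$\E\tau=\mathrm{const}\,\e^{I_\star/\sigma^2}[1+o(\sigma)]$. But with
$U(x)=2\int_0^xf$, Laplace's method gives
\[
\E\tau=\frac2{\sigma^2}\int_0^{x_0}\!\!\int_y^\infty
\e^{[U(x)-U(y)]/\sigma^2}\dd x\dd y
=\mathrm{const}\,\e^{I_\star/\sigma^2}
\Bigl[1-\frac{2\beta_2}{3\sqrt\pi}\,\sigma+O(\sigma^2)\Bigr].
\]

\subsubsection*{Scope}
We treat Equation~\eqref{in1}, and not the switching process which stands in for
it in~\cite{BG04}. As in that work, the noise coefficient does not depend on the
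state, and there is no diffusion along the orbit. The elliptic planar systems
of~\cite{BG14} are therefore not covered.

\section{The flux identity}\label{sec_flux}

From now on $c,C$ denote positive constants with the dependence stated in
Theorem~\ref{thm_main}, and $O(\cdot)$, $o(1)$ and $\asymp$ are uniform in the
same sense. We take $\delta_0\le1/4M$ small, then $\sigma$ small, and we extend
$f$ to $x<0$ with comparable bounds. We write $z=x-\bar x(r)$. The standard tools
(T1)--(T3) are recalled in the Appendix.

We first dispose of small times. If $t<1$, stretch $[0,t]$ to $[0,1]$. This
multiplies $f$, all momenta and all actions by $t$, and $\sigma$ by $\sqrt t$.
Both $h$ and $H_\sigma$ get multiplied by $t$, and $\Lambda=0$. It therefore
suffices to treat two cases:
\begin{equation}\label{cases}
t\ge1\ \text{ and }\ f_x(0,\cdot)=a=1,\qquad\text{or}\qquad
t=1\ \text{ and }\ f_x(0,\cdot)=a\in(0,1).
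\end{equation}
We handle them together. In the second case only times in $[0,1]$ occur, and H2
holds there with a larger $M$. Hypothesis H3 and the sign of $f$ for $x\ge M$ are
used only in Lemmas~\ref{lem_conc} and~\ref{lem_rays}(1), and only for time
intervals longer than $1$.

Fix $t$. Let $u(x,s)$ be the density of $x_s$ on $\{\tau>s\}$, so that
$p(t)=\frac12\sigma^2u_x(0,t)$. Let $G_+$ be the transition density of the process
killed on leaving $(0,\delta_0)$, and put
\[
w(x,s)=\tfrac12\sigma^2\,\partial_yG_+(x,s;y,t)\big|_{y=0}.
\]
This is the density at time $t$ of reaching $0$ before $\delta_0$, starting from
$(x,s)$. The Markov property gives
\begin{equation}\label{markov}
\int_0^{\delta_0}u(x,s)w(x,s)\dd x\le p(t),\qquad 0<s<t .
\end{equation}

\begin{prop}\label{prop_flux}
One has $p(t)=\int_0^tj(s)\dd s$, where
\begin{equation}\label{current}
j(s)=\Bigl[\frac{\sigma^2}2(u_xw-uw_x)-fuw\Bigr](\delta,s).
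\end{equation}
\end{prop}

\begin{proof}
The functions $u$ and $w$ solve the forward and backward Kolmogorov equations and
vanish at $x=0$. Hence $s\mapsto\int_0^\delta uw\dd x$ has derivative $j$. The
integral tends to $0$ as $s\downarrow0$, because $x_0>\delta$. Its difference
from $p(t)$ is the flux at $(0,t)$ of a solution of the forward equation in
$(0,\delta)\times(s,t]$ which lies between $0$ and $u$ and vanishes at time $s$.
By the boundary estimate in (T1), this flux tends to $0$ as $s\uparrow t$.
\end{proof}

\section{The forward and backward densities}\label{sec_dens}

\subsection{Staying near the stable orbit}

Apply Lemma~\ref{lem_local} to $F(z,r)=f(\bar x+z,r)-f(\bar x,r)$. It provides
$v(s)\asymp s\wedge1$ and functions $V,A$ on the tube $|z|\le\delta_0$. Put
\[
\tilde u=\sigma^{-1}A\,\e^{-V/\sigma^2}.
\]
By~\eqref{HJ}, a function $\varrho\tilde u$ solves the forward equation if and
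only if
\begin{equation}\label{ratio}
\varrho_s=\frac{\sigma^2}2\varrho_{xx}
-\Bigl(f+V_x-\sigma^2\frac{A_x}A\Bigr)\varrho_x
+\frac{\sigma^2A_{xx}}{2A}\,\varrho .
\end{equation}

Let $\bar v(r)=v(r)+\e^{2\alpha(r,0)}\asymp1$. Along~\eqref{sde}, the variable
$\hat z=z/\sqrt{\bar v}$ has drift $-\hat z[1/2\bar v+O(z)]$. Thus
Lemma~\ref{lem_conf} yields the following property.
\begin{itemize}
\item[(S)] For each $\rho\in(0,\delta_0]$ there are $\rho'\in(0,\rho)$ and $c>0$
such that a path started in $|z|\le\rho'$, at any time, stays in $|z|<\rho$ during
a time $\sigma^{-5}$ with probability at least $1-\e^{-c/\sigma^2}$.
\end{itemize}
The diffusion associated with~\eqref{ratio} runs backwards in time. Along it,
$\hat z$ has drift $-\hat z[(1+O(z))/v-1/2\bar v]+O(\sigma^2)$. Since
$v\le\bar v$, this diffusion also satisfies (S).

\begin{lemma}\label{lem_conc}
For each $\rho\in(0,\delta_0]$ there is $c>0$ such that for all $s\ge0$,
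\[
\PP\{|z_s|>\rho\mid\tau>s\}\le\e^{-c/\sigma^2},\qquad
N(s+\sigma^{-5})\ge(1-\e^{-c/\sigma^2})N(s).
\]
In particular $N(s)\le2\e^{\sigma(s'-s)}N(s')$ for $s\le s'$.
\end{lemma}

\begin{proof}
Let $L=\sigma^{-5}$ and $\epsilon=\e^{-c/\sigma^2}$ with $c$ small. Times up to
$L$ are covered by (S). Take $\rho'$ from (S), and let
$m(s)=\PP\{z_s<-\rho'\mid\tau>s\}$.

From any point of $(0,M+2]$, the process reaches $0$ or a prescribed tube around
$\bar x$ within time $L$, except with probability $\epsilon$. Indeed, $f\ge0$ on
$(0,\delta_0]$, so $x_r^2-\sigma^2r$ is a submartingale there and the mean exit
time from this interval is at most $\sigma^{-2}$. By iteration, the exit time
exceeds $L/2$ with probability at most $\e^{-c/\sigma^3}$. From
$[\delta_0,M+2]$, the claim follows from H3 and Gronwall's lemma.

A path coming from above must cross the tube in order to get below it. Together
with (S), this shows that from any starting point the probability of being alive
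and in $z<-\rho'$ after time $L$ is at most $\epsilon$. Hence
\[
m(s+L)N(s+L)\le\epsilon N(s),\qquad N(s+L)\ge(1-m(s))(1-\epsilon)N(s).
\]
By induction $m\le2\epsilon$, which proves the bounds on $N$.

The generator maps $U=\e^{x/M\sigma^2}$ to a function bounded above by
$-U+C\sigma^{-2}\e^{1/\sigma^2}$. Using the bound on $N$, we obtain
$\E[U(x_s);\tau>s]\le C\sigma^{-2}\e^{1/\sigma^2}N(s)$. So
$\PP\{x_s>M+2\mid\tau>s\}\le\e^{-c/\sigma^2}$. The first claim follows by
restarting at time $s-L$ and using the second paragraph and (S).
\end{proof}

\begin{prop}\label{prop_well}
There is $\delta_1>0$ such that $u(x,s)=N(s)\tilde u(x,s)[1+O(\sigma)]$ for
$|z|\le\delta_1$ and all $s>0$.
\end{prop}

\begin{proof}
Let $G$ be the transition density of the process killed on leaving
$|z|<\delta_0$. Let $\rho\le\delta_0/2$ be a starting radius for which (S)
confines both diffusions to this tube. The Feynman--Kac formula
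for~\eqref{ratio} gives
\begin{equation}\label{well1}
\int\tilde u(y,s_0)G(y,s_0;x,s)\dd y=\tilde u(x,s)[1+O(\sigma)]
\end{equation}
for $|z|\le\rho$, $s_0>0$ and $0<s-s_0\le1/\sigma$. Note that
$\tilde u\ge c\,\e^{-z^2/\sigma^2v}$. An additive error $\e^{-c/\sigma^2v(s)}$ is
therefore $O(\sigma\tilde u)$ for $|z|\le\delta_1$, if $\delta_1$ is small.

Let $s\le1/\sigma$. As $s_0\downarrow0$, the left-hand side of~\eqref{well1}
tends to $G(x_0,0;x,s)$. The difference $u-G(x_0,0;\cdot)$ is a nonnegative
solution in the tube with zero initial data. Its mass is at most the probability
of leaving the tube before time $s$. This is at most $\e^{-c/\sigma^2v(s)}$, by the
reflection principle for small $s$ and by (S) otherwise. By (T1), a bound of the
same form holds pointwise for $|z|\le\rho$. This proves the claim for these $s$.

Now let $s>1/\sigma$ and $s_0=s-1/\sigma$. Modify $f$ outside the tube so that
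its derivative is everywhere within $1/2M$ of $f_x(\bar x,r)$. Let $\hat x$ be
the resulting process, started at $(y,s_0)$, and let $\hat G$ be its transition
density. By (T1), $\varphi=\hat G(\cdot,s-1;x,s)\le C\sigma^{-2}$. The
Bismut--Elworthy--Li formula~\cite{EL} reads
\[
\partial_y\hat G(y,s_0;x,s)=\E[\varphi(\hat x_{s-1})\mathcal M],\qquad
\mathcal M=\frac1\sigma\int_{s-2}^{s-1}\partial_y\hat x_r\dd W_r .
\]
Here $|\partial_y\hat x_r|\le C\e^{-c/\sigma}$. Splitting according to whether
$|\mathcal M|\le\sigma$, we get
$|\partial_y\hat G|\le\sigma\hat G+\e^{-1/\sigma^2}$. Moreover
$0\le\hat G-G\le\e^{-c/\sigma^2}$ when both end points lie in $|z|\le\rho$, by (S)
and (T1). For such end points,
\[
G(y,s_0;x,s)=G_\star[1+O(\sigma)]+O(\e^{-c/\sigma^2}),\qquad
G_\star=\hat G(\bar x(s_0),s_0;x,s).
\]
The function $\tilde u(\cdot,s_0)$ has mass $1+O(\sigma)$ in $|z|\le\rho$ and
exponentially small mass outside. So~\eqref{well1} gives
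$G_\star=\tilde u[1+O(\sigma)]+O(\e^{-c/\sigma^2})$. Finally, integrate against
$u(\cdot,s_0)$. By Lemma~\ref{lem_conc}, the paths which start outside
$|z|\le\rho$ or leave the tube have mass $O(N(s)\e^{-c/\sigma^2})$. By (T1),
$u/N(s)=G_\star[1+O(\sigma)]+O(\e^{-c/\sigma^2})$.
\end{proof}

\subsection{Reaching the unstable orbit}

Apply Lemma~\ref{lem_local} to $F(x,r)=-f(x,t-r)$. Write $d=t-s$ and
$v_+(d)=\int_0^d\e^{-2ar}\dd r$. Denote the resulting action by $S(x,s)$, and let
$B(x,s)=A\eta^2/P$ in the notation of that lemma. At $x=\delta$ these are the
quantities in~\eqref{defH}; we now suppress $t$ instead of $\delta$. We have
\begin{equation}\label{SB}
S=\frac{x^2}{2v_+(d)}[1+O(x)],\qquad
B=\frac{x\,\e^{-2ad}}{\sqrt{2\pi}\,v_+(d)^{3/2}}[1+O(x)],
\end{equation}
and $\log(B/x)$ has two bounded $x$-derivatives. We may assume
$x^2/4v_+\le S\le x^2/v_+$ on $[0,\delta_0]$. From~\eqref{HJ} and~\eqref{ham},
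\[
S_s+fS_x-\tfrac12S_x^2=0,\qquad B_s+(f-S_x)B_x-\tfrac12S_{xx}B=0 .
\]
Hence $\tilde w=\sigma^{-1}B\e^{-S/\sigma^2}$ satisfies
\[
\bigl(\partial_s+\tfrac12\sigma^2\partial_{xx}+f\partial_x\bigr)\tilde w
=q\tilde w,\qquad q=\frac{\sigma^2B_{xx}}{2B}=O(\sigma^2/x).
\]
Let $b=f-S_x$. Since $1/v_+-a=a\coth(ad)\ge1$ in both cases of~\eqref{cases}, we
have, for small $\delta_0$,
\begin{equation}\label{bx}
b(0,s)=0,\qquad 0.95\le-b_x\le C/(d\wedge1).
\end{equation}

\begin{prop}\label{prop_w}
Fix $K>0$.
\begin{enumerate}
\item For all $x\in(0,\delta_0)$ and $d>0$, $w\le\e^{C\sigma(1+d)}\tilde w$.
\item For $x\le\delta_0/2$ and $d\le\sigma^{-3}$, $w\ge\e^{-C\sigma(1+d)}\tilde w$.
\item For $x\in[\delta/2,2\delta]$ and $d\le K\sigma^{-2}$,
$w=\tilde w\,\e^{-\Lambda(s,t)}[1+O(\sigma)]$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Conditioning.} Let $Y$ solve
$\mathrm dY=(b+\sigma^2B_x/B)\dd r+\sigma\dd W$ with $Y_s=x$, killed at the time
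$\tau'$ at which it reaches $\delta_0$. Expectations involving $Y$ are restricted
to its lifetime. As $1/2x\le B_x/B\le2/x$, it does not reach $0$ before time $t$.
By~\eqref{SB}, the measure $y\tilde w(y,r)\dd y$ tends to a point mass
$\sigma^2/2$ at $0$ as $r\uparrow t$. With Girsanov's theorem, this gives
\begin{equation}\label{wFK}
w(x,s)=\lim_{r\uparrow t}\int G_+(x,s;y,r)\tilde w(y,r)\dd y
=\tilde w(x,s)\lim_{r\uparrow t}\E\bigl[\e^{\int_s^rq};\,r<\tau'\bigr].
\end{equation}
Let $m_r=\min(r-s,t-r,1)$. On $[r-m_r,r]$ the drift of $Y$ is at least
$\sigma^2/2Y-CY/m_r$. Comparison with the modulus of a planar
Ornstein--Uhlenbeck process gives
\begin{equation}\label{small}
\PP\{Y_r\le y\}\le Cy^2/\sigma^2m_r .
\end{equation}
Thus $\E[1/Y_r]\le C/\sigma\sqrt{m_r}$. So $\E\int|q|\le C\sigma$ over one unit of
time, from any starting point. By (T3), for each fixed $n$,
\begin{equation}\label{khas}
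\E\,\e^{n\int_s^r|q|}\le\e^{C_n\sigma(1+r-s)}.
\end{equation}
This proves~(1). In the situation of~(2), Lemma~\ref{lem_conf} gives
$\PP\{\tau'<t\}\le\e^{-c/\sigma^2}$. By the Cauchy--Schwarz inequality, the
expectation in~\eqref{wFK} is at least $\PP\{\tau'\ge t\}^2/\E\,\e^{\int|q|}$,
which proves~(2). For $d\le2$, (3) follows from (1) and (2). We may thus assume
$a=1$ and $d>2$.

\emph{Step 2: The approach.} Let $x\in[\delta/2,2\delta]$, and let $\gamma$ solve
$\dot\gamma=b(\gamma,r)$ with $\gamma_s=x$. By Lemma~\ref{lem_local},
$\gamma_r\asymp\e^{-(r-s)}$ for $r\le t-1$. The product of $Y-\gamma$ with its
drift is at most $-0.95(Y-\gamma)^2+2\sigma^2$. By Lemma~\ref{lem_conf},
\begin{equation}\label{gauss}
\E\exp\{0.9\,(Y_r-\gamma_r)^2/\sigma^2\}\le C .
\end{equation}
Together with~\eqref{small}, this gives
\[
\E[1/Y_r]\le2/\gamma_r+\E[Y_r^{-3/2}]^{2/3}\,\PP\{Y_r<\gamma_r/2\}^{1/3}
\le C/\gamma_r\sqrt{m_r}.
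\]
Hence $\E\int_s^r|q|\le C\sigma$ for $r\le(s+\ls+2)\wedge t$, the interval
$[t-1,t]$ being covered by Step~1. By the Markov property and~\eqref{khas}, also
\begin{equation}\label{approach}
\E\bigl[\e^{\int_s^r|q|}-1\bigr]\le C\sigma
\end{equation}
for these $r$. This proves (3) when $d\le\ls+2$.

\emph{Step 3: Lingering.} For $0<y\le\delta_0/\sigma$ and
$1\le t-r\le K\sigma^{-2}$, define $\varphi$ by
\[
w(\sigma y,r)=\frac2{\sqrt\pi}\,y\,\e^{-y^2}
\exp\Bigl\{-2(t-r)-\int_r^t\lambda_\sigma\Bigr\}\varphi(y,r).
\]
Then $\cL\varphi=0$, where $\cL=\partial_r+\cA+e\,\cD+\lambda_\sigma$ and
\begin{gather*}
\cA=\tfrac12\partial_{yy}+(1/y-y)\partial_y,\qquad \cD=\partial_y+1/y-2y,\\
e=f(\sigma y,r)/\sigma-y=\sigma\beta_2y^2+\sigma^2\beta_3y^3+O(\sigma^3y^4).
\end{gather*}
For the linear equation on the half-line, $\varphi$ would equal
\[
\psi(y,r)=(1-\e^{-2(t-r)})^{-3/2}\exp\{-y^2/(\e^{2(t-r)}-1)\},
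\]
which solves $(\partial_r+\cA)\psi=0$. We claim that
\begin{equation}\label{linger}
|\varphi-\psi|\le C\sigma\e^{y^2/2}.
\end{equation}

The operator $\cA$ generates the process $R$ of~\eqref{deflambda}. Let $\Pi_u$ be
its semigroup, and let $\langle\cdot\rangle$ denote the mean under its invariant
density, which is proportional to $y^2\e^{-y^2}$. The means of $y,y^2,y^3,y^4$
are $2/\sqrt\pi$, $3/2$, $4/\sqrt\pi$, $15/4$. For $g$ of polynomial growth with
$\langle g\rangle=0$, the Gaussian kernel in $\mathbb R^3$ gives
$|\Pi_ug|+\sqrt{u\wedge1}\,|\partial_y\Pi_ug|\le C\e^{-u}(1+y)^n$. So if
$g(\cdot,r)$ has these properties uniformly in $r$, then
$\chi=\int_0^\infty\Pi_ug(\cdot,r+u)\dd u$ solves $(\partial_r+\cA)\chi=-g$, and
$\chi$ and $\chi_y$ grow polynomially.

Put $\cB=y^2\cD+6/\sqrt\pi$. Integration by parts gives
$\langle\cB g\rangle=-3(\langle yg\rangle-\langle y\rangle\langle g\rangle)$, so
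that $\langle\cB1\rangle=0$ and $\langle\cB\Pi_u\cB1\rangle=\cK(u)$. Let $\chi_1$
and $\chi_2$ correspond to the sources
\[
g_1=\beta_2\,\cB1,\qquad g_2=\beta_2\,\cB\chi_1+\beta_3(y^2-2y^4)+\lambda^{(2)},
\]
where $\lambda^{(2)}$ is the bracket in~\eqref{deflambda}. This bracket is exactly
what makes $\langle g_2\rangle=0$. With
$\varphi_\infty=1+\sigma\chi_1+\sigma^2\chi_2$ and
$\varphi_0=\varphi_\infty+\psi-1$, we obtain
\[
|\cL\varphi_\infty|\le C\sigma^3(1+y)^n,\qquad
|\cL\varphi_0|\le C(\sigma\e^{-2(t-r)}+\sigma^3)(1+y)^n .
\]

We now construct a barrier. Since $|e|\le C\delta_0y$ and
$\cA\e^{y^2/2}=\frac12(3-y^2)\e^{y^2/2}$, there is a constant $C_2$ with
$\cL\e^{y^2/2}\le C_2-\frac18\e^{y^2/2}$. Put
\[
\epsilon(r)=C_1(\sigma\e^{-(t-r)/16}+\sigma^3),\qquad
\Theta=\epsilon\,\e^{y^2/2}+C_2\,\varphi_\infty\int_r^t\epsilon .
\]
Here $\int_r^t\epsilon=O(\sigma)$. For small $\sigma$ we get
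$\cL\Theta\le-\frac1{32}\epsilon\,\e^{y^2/2}$. Also
$\Theta\ge\frac12\epsilon\,\e^{y^2/2}$, because $\varphi_\infty$ can be negative
only for $y\ge\sigma^{-c}$. So $\cL\Theta\le-|\cL\varphi_0|$ if $C_1$ is large.

Moreover $|\varphi-\varphi_0|\le\Theta$ on the parabolic boundary. At
$y=\delta_0/\sigma$ this holds because $\varphi=0$ and $\varphi_0$ grows
polynomially. At $r=t-1$, parts (1) and (2) and~\eqref{SB} give
$\varphi=\psi\,\e^{O(\sigma(1+y^3))}$ for $\sigma y\le\delta_0/2$, and
$0\le\varphi\le C\e^{C\delta_0y^2}\le\sigma\e^{y^2/2}$ for larger $y$. After
multiplication by $y\e^{-y^2}$, all functions vanish at $y=0$. The maximum
principle for the original backward equation thus gives
$|\varphi-\varphi_0|\le\Theta$ everywhere, and~\eqref{linger} follows.

\emph{Step 4: Conclusion.} Let $d>\ls+2$ and $s_1=s+\ls$. By~\eqref{linger}
and~\eqref{SB},
\[
(w/\tilde w)(\sigma y,s_1)=\e^{-\Lambda(s,t)}\bigl[1+O(\sigma\e^{0.6y^2})\bigr].
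\]
Insert this in
$(w/\tilde w)(x,s)=\E[\e^{\int_s^{s_1}q}\,(w/\tilde w)(Y_{s_1},s_1)]$. The main
term gives $\e^{-\Lambda}[1+O(\sigma)]$ by~\eqref{approach}. Since
$\gamma_{s_1}=O(\sigma)$, the error term gives $O(\sigma)\e^{-\Lambda}$ by
H\"older's inequality, \eqref{khas} and~\eqref{gauss}.
\end{proof}

\subsection{Nearly optimal paths}

Let $\eps=\delta/10$. Call a ray on $[0,s]$ \emph{admissible} if it starts at
$x_0$ with $\eta<0$, stays above $\eps$, and ends below $2\delta$. Since $P$ keeps
its sign, such a ray stays below $\bar x$. Rays given by Lemma~\ref{lem_local} at
the stable orbit are called \emph{local}. We decrease $\delta_1$ so that part~(2)
of that lemma applies for $|z|\le\delta_1$.

\begin{lemma}\label{lem_rays}
Let $k\ge1$.
\begin{enumerate}
\item A path $\gamma:[r_1,r_2]\to[\eps,M+1]$ of action at most $k$ satisfies
$\int f_x(\gamma,r)\dd r\le Ck-(r_2-r_1)/2M$. If it stays in $|z|\ge\rho$, then
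$r_2-r_1\le C_\rho k$.
\item An admissible ray of action at most $k$ satisfies $|P|\le Ck$. There is
$L_k=Ck$ such that its restriction to any $[0,r]$ with $r\le s-L_k$ is a local ray
ending in $|z|\le\delta_1/2$.
\item For every $n\ge0$, the integral of $D(\eta)$ over
$\{s(\eta)\in[n,n+1],\ I(\eta)\le k\}$ is at most $\e^{Ck}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $\rho$ small. Cut the time interval into blocks of large fixed
length $L$. If the action on a block is below a small constant, then H3 and
Gronwall's lemma give $|z|<\rho$ after the first $T_{\rho/2}$ units of time. By H2
the integral of $f_x$ over such a block is at most $-L/2M$. There are at most $Ck$
other blocks.

(2) The ray covers a fixed distance, so $s\ge c/k$. From $|\dot P|\le M|P|$ we get
$\sup P^2\le Ck/(s\wedge1)\le Ck^2$. By (1),
$|P_r|=|P_s|\exp\int_r^sf_x\le\e^{Ck-(s-r)/2M}$. If $r\le s-L_k$, then
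$|P_{r'}|\le\epsilon\,\e^{-(r-r')/2M}$ on $[0,r]$, with $\epsilon$ as small as we
like. By H2, the same bound holds for $|z_{r'}|$ up to a constant. The ray is
therefore the fixed point constructed in Lemma~\ref{lem_local}.

(3) Let $r_0=n-L_k$ if this is at least $1$, and $r_0=0$ otherwise. By (2), the
rays in question are parametrised by $\xi=P_{r_0}$, with $|\xi|\le Ck$. At
$s=s(\eta)$,
\[
D(\eta)\,|\mathrm d\eta|=\Bigl|\frac1{2\pi}\,\partial_\xi X_s\,\frac{P_s}\xi\,
\frac{\mathrm d\log|\eta|}{\mathrm d\log|\xi|}\Bigr|^{1/2}|\mathrm d\xi| .
\]
The last factor is bounded by Lemma~\ref{lem_local}. The other two are at most
$\e^{Ck}$ by Gronwall's lemma, since $\int_{r_0}^s(1+|P|)\le Ck$.
\end{proof}

Extend $V(x,s)$ as the least action of a path from $(x_0,0)$ to $(x,s)$ that
stays in $[\eps,\infty)$. This agrees with the previous definition for
$|z|\le\delta_1$. For $x\le\bar x(s)$, minimisers exist and stay below $\bar x$,
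since following $\bar x$ costs nothing. Put
\[
\Phi(x,s)=V(x,s)+S(x,s)+2\sigma^2(t-s),\qquad
\Phi_\star=\inf_{0<s<t}\Phi(\delta,s),
\]
and define the sets of nearly optimal crossing times by
\[
\cR_\kappa=\{s\in(0,t):\Phi(\delta,s)\le\Phi_\star+\kappa\}.
\]
Taking $s=t-\frac12$ shows that $\Phi_\star\le K-2$ for a constant $K$, which we
now fix. On $\cR_1$ we have $s\ge c$ and $c\le t-s\le K\sigma^{-2}$.

A path of bounded action is H\"older continuous, and its end point can be moved
by adding a linear function on a last time interval of length $c$. It follows
that, for $x\in[\delta/2,2\delta]$, $V\wedge K$ is Lipschitz in $x$ and H\"older
in $s$, uniformly. The same holds for $S\wedge K$.

\begin{prop}\label{prop_var}
There is $\kappa\in(0,1)$ such that the following holds for small $\sigma$ and all
$s\in\cR_\kappa$.
\begin{enumerate}
\item $V(\delta,s)$ has a unique minimiser $X$. It is a ray with $s(\eta)=s$,
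$\dot X_s\le-\delta/2$ and $|P_s+S_x(\delta,s)|\le C\sqrt\kappa$. No other ray
satisfies $s(\eta)=s$ and $I(\eta)\le V(\delta,s)+\kappa$.
\item There is a tube $\{|x-X_r|\le c,\ r_1\le r\le s\}$ with $r_1\ge c$ and
$s-r_1\asymp1$, whose initial section lies in $|z|\le\delta_1$, and which is
simply covered by minimising rays. On it, $V$ and $A=(P/2\pi\eta J)^{1/2}$
solve~\eqref{HJ} with $(F,z)$ replaced by $(f,x)$, and $V$ and $\log A$ are
bounded together with two $x$-derivatives.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\rho=\sqrt\kappa$ and assume $\sigma\le\rho$. Until $\kappa$ is fixed at the
end of Step~4, constants do not depend on it. For any path $\gamma$ in
$[0,\delta_0]$, the equation for $S$ gives
\begin{equation}\label{calib}
\frac12\int_{s'}^s(\dot\gamma-f)^2\dd r+S(\gamma_s,s)-S(\gamma_{s'},s')
=\frac12\int_{s'}^s(\dot\gamma-b)^2\dd r .
\end{equation}

\emph{Step 1: For $x\in[\delta/2,2\delta]$ and any $r\in(0,t)$, one has
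$\Phi(x,r)\ge\Phi_\star-C\sigma^2$.} We may assume $V(x,r)\le K$. If $x\ge\delta$,
follow $\dot\gamma=b$ down to $\delta$. If $x<\delta$, go back along a minimiser
to its last visit to $\delta$. By~\eqref{calib}, neither operation increases
$V+S$. Both take a bounded time, by~\eqref{bx} and Lemma~\ref{lem_rays}(1).

\emph{Step 2: Minimisers do not return.} Let $|x-\delta|\le\rho$ and let $\gamma$
minimise $V(x,s)$. Then $\Phi(x,s)\le\Phi_\star+C\rho$. Suppose $\gamma_{s'}=x$
for some $s'<s$. We claim that $s-s'\le C\rho$.

First, $s-s'\le C$. Otherwise, by Lemma~\ref{lem_rays}(1), $\gamma$ visits
$|z|\le\delta_1$ after time $s'$. Up to that visit it would then be a local ray,
and so could not reach $x$. Now, if $\gamma\le\delta_0$ on $[s',s]$, then
$\int(\dot\gamma-b)=-\int b\ge\eps(s-s')/2$. The right-hand side of~\eqref{calib}
is then at least $\eps^2(s-s')/8$. If instead $\gamma$ visits $\delta_0$, for the
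last time at $r'$, then by~\eqref{calib} its action on $[r',s]$ plus $S(x,s)$ is
at least
\[
S(\delta_0,r')\ge\frac{\delta_0^2}{4v_+(t-s')}\ge S(x,s')+c .
\]
In both cases $\Phi(x,s')\le\Phi(x,s)-c\min(s-s',1)+C\sigma^2$, and the claim
follows from Step~1. In a time $C\rho$, a path of bounded action cannot go from
$x$ to $\eps$. So $\gamma$ does not touch $\eps$, and is an admissible ray.

\emph{Step 3: The final momentum.} Let $\mathcal E$ be the set of admissible rays
that end at some $(x,s)$ with $|x-\delta|\le\rho$ and have action at most
$V(x,s)+\kappa$. Take such a ray and put $m=P_s+S_x(x,s)$. Moving its end point
gives, for $|y|\le\rho$,
\begin{equation}\label{semi}
\Phi(x+y,s)\le\Phi(x,s)+\kappa+my+Cy^2 .
\end{equation}
For $x=\delta$ and $y=\pm\rho$, Step~1 forces $|m|\le C\rho$. Then~\eqref{semi}
shows that $\Phi(x,s)\le\Phi_\star+C\rho^2$ for $|x-\delta|\le\rho$. Repeating the
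argument at $x$, we find $|m|\le C\rho$ for every ray of $\mathcal E$. The points
$(X_s,P_s)$ of these rays thus lie within $C\rho$ of one another.

\emph{Step 4: No caustic at time $s$.} Let $r_0=s-L_K$ if this is at least $1$,
and $r_0=0$ otherwise. By Lemma~\ref{lem_rays}(2), the rays of $\mathcal E$ belong
to a family parametrised by $\xi=P_{r_0}$, in which $X_{r_0}$ is a function of
$\xi$ with bounded derivatives. On $[r_0,s]$, the flow of~\eqref{ham} and its
inverse have bounded derivatives near these rays. By Step~3, the parameters of
$\mathcal E$ lie in an interval of length $C\rho$. But $\mathcal E$ contains
minimisers ending at $\delta$ and at $\delta+\rho$. So $|\partial_\xi X_s|\ge c$
somewhere in this interval. As $\partial_\xi^2X_s$ is bounded, for small $\kappa$
we have $|\partial_\xi X_s|\ge c/2$ on a neighbourhood of the interval whose size
does not depend on $\kappa$.

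A ray of $\mathcal E$ is therefore determined by its end point. On $[s-C\rho,s]$,
the ray ending at $\delta$ has $\dot X=b+O(\rho)\le-\delta/2$. By Step~2, it has
not visited $\delta$ earlier. This proves (1), and we fix $\kappa$.

\emph{Step 5: No caustic before time $s$.} The set $\mathcal E$ is an interval of
rays, each the unique minimiser for its end point. Two of them cannot meet at a
positive time, since exchanging their initial parts would produce a second
minimiser. Hence $\partial_\xi X_r\ge0$ on $[r_0,s]$. The vector
$(\partial_\xi X,\partial_\xi P)$ is Lipschitz in $r$ and has norm of order one,
and $\partial_\xi\dot X=f_x\partial_\xi X+\partial_\xi P$. So if $\partial_\xi X_r$
were very small at a time $r$ away from $r_0$ and $s$, it would change sign
nearby. It is bounded below near $s$ by Step~4, and near $r_0$ by
Lemma~\ref{lem_local} if $r_0\ge1$.

Take $r_1=r_0$ if $r_0\ge1$. Otherwise, let $r_1$ be a small constant for which
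$|X_{r_1}-\bar x(r_1)|\le\delta_1/2$. Then $\partial_\xi X_r\asymp1$ on $[r_1,s]$,
so the rays of $\mathcal E$ cover a tube of fixed width. Their restrictions are
minimisers, and (2) follows by the method of characteristics.
\end{proof}

\subsection{Leaving the stable orbit}

We use Proposition~\ref{prop_var}(2) to extend $\tilde u$ to its tube. Paths which
have recently been very close to the unstable orbit are not described by
$\tilde u$. We keep track of them through
\[
u^\circ(s)=\sup\{u(2\eps,r):\ (s-L^\circ)\vee0<r\le s\},
\]
where $L^\circ$ is a large constant, which may increase from one use to the next.
By (T1) and Lemma~\ref{lem_conc}, we also have the crude bound
\begin{equation}\label{crude}
u(x,s)\le C\sigma^{-2}N(s)\qquad\text{for }2\eps\le x\le\bar x(s)-\delta_1/2 .
\end{equation}

\begin{prop}\label{prop_u}
In the region of~\eqref{crude},
\begin{equation}\label{upper}
u(x,s)\le N(s)\exp\{-[V(x,s)\wedge K-o(1)]/\sigma^2\}+Cu^\circ(s).
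\end{equation}
For $s\in\cR_\kappa$, at the point $(\delta,s)$,
\begin{equation}\label{sharp}
u=N(s)\tilde u\,[1+O(\sigma)]+O(u^\circ),\qquad
\sigma^2u_x=-N(s)\tilde u\,[V_x+O(\sigma)]+O(u^\circ).
\end{equation}
\end{prop}

\begin{proof}
Run the diffusion $Y$ with drift $-f$ backwards in time from $(x,s)$. Stop it at
the time $r$ at which it reaches $x=2\eps$, or $z=-\delta_1/2$, or the time
$(s-L)\vee0$, where $L$ is a large constant. The Feynman--Kac formula gives
$u(x,s)\le C\,\E\,u(Y_r,r)$. Stopping at $2\eps$ contributes at most $Cu^\circ$,
and stopping at time $0$ contributes nothing.

Fix a small $\epsilon>0$. Let $k$ be the least multiple of $\epsilon$ such that
$Y$ is within $\epsilon$ of a path of action at most $k$ ending at $(x,s)$. By
(T2), each value $k\le K$ has probability at most $\e^{-(k-2\epsilon)/\sigma^2}$,
and $k>K$ has probability at most $\e^{-(K-2\epsilon)/\sigma^2}$. On the latter
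event we use~\eqref{crude}. If $k\le K$, then Lemma~\ref{lem_rays}(1) excludes
stopping at time $s-L$. If $Y$ stops at $z=-\delta_1/2$, then concatenation of
paths gives $V(x,s)\le(1+C\epsilon)V(Y_r,r)+k$, while
Proposition~\ref{prop_well} gives
$u(Y_r,r)\le N(s)\e^{-(1-\epsilon)V(Y_r,r)/\sigma^2}$. Summing over the finitely
many values of $k$ proves~\eqref{upper} with $C\epsilon$ in place of $o(1)$. Since
$\epsilon$ is arbitrary, \eqref{upper} follows.

Now consider the tube of Proposition~\ref{prop_var}, narrowed so that it lies in
$2\eps\le x\le\bar x+\delta_1$ and $V\le K$ on it. Write $u=u_1+u_2$ there, where
$u_2$ solves the forward equation with zero initial data and lateral data
$\min(u,Cu^\circ(s))$. Then $0\le u_2\le Cu^\circ(s)$. The ratio
$\varrho=u_1/N(s)\tilde u$ solves~\eqref{ratio}. By Proposition~\ref{prop_well}
and~\eqref{upper}, its initial data are $1+O(\sigma)$ and its lateral data lie in
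$[0,\e^{o(1)/\sigma^2}]$. The diffusion associated with~\eqref{ratio}, started
within $\sigma^2$ of $(\delta,s)$, follows the ray $X$ backwards. It reaches the
lateral boundary with probability at most $\e^{-c/\sigma^2}$. So
$\varrho=1+O(\sigma)$ in the box of (T1) at $(\delta,s)$. Applying (T1) to
$\varrho-1$ and to $u_2$ gives~\eqref{sharp}.
\end{proof}

\section{Properties of the exit law}\label{sec_exit}

\subsection{Estimating the flux integral}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $\Phi(s)=\Phi(\delta,s)$ and $\cR=\cR_{\kappa/2}$. For $s\in\cR_\kappa$ put
\begin{equation}\label{defg}
g(s)=|\dot X_s|\,\tilde u(\delta,s)\,\tilde w(\delta,s)\,\e^{-\Lambda(s,t)}
\asymp\sigma^{-2}\e^{-\Phi(s)/\sigma^2-\Lambda(s,t)} .
\end{equation}
On this set $|\Lambda|\le C/\sigma$. By uniform continuity of $\Phi\wedge K$, we
have $\int_\cR g\ge\e^{-(\Phi_\star+o(1))/\sigma^2}$. We therefore call a quantity
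\emph{negligible} if it is $O(\e^{-(\Phi_\star+c)/\sigma^2})$. The integral of $g$
over $\cR_\kappa\setminus\cR$ is negligible. Let $u^*(s)$ and $w^*(s)$ be the
suprema of $u$ and $w$ over the respective boxes of (T1) at $(\delta,s)$, so that
$|j|\le Cu^*w^*$.

\emph{Step 1: Remote crossing times.} If $d=t-s>K\sigma^{-2}$,
then~\eqref{crude}, Lemma~\ref{lem_conc} and Proposition~\ref{prop_w}(1) give
$|j|\le C\sigma^{-3}N(t)\e^{-3d/2}$. These times make a negligible contribution to
$h(t)$. For all other times, $N(s)=N(t)[1+O(\e^{-c/\sigma^2})]$.

\emph{Step 2: Returning paths.} Let $d\le K\sigma^{-2}$. By
Proposition~\ref{prop_w} and~\eqref{SB}, for $y\in[\eps,3\eps]$ and positive
$r\in[s-L^\circ-1,s]$,
\[
w(y,r)\ge\exp\Bigl\{-\frac C\sigma-2d-\frac{9\eps^2}{\sigma^2v_+(d)}\Bigr\},\qquad
w^*(s)\le\exp\Bigl\{\frac C\sigma-2d-\frac{\delta^2}{8\sigma^2v_+(d)}\Bigr\}.
\]
By (T1) and~\eqref{markov}, $u^\circ(s)\le C\sigma^{-2}p(t)/\inf w(y,r)$. Since
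$9\eps^2<\delta^2/8$, we get
\[
u^\circ(s)w^*(s)\le\e^{-c/\sigma^2}p(t).
\]
All terms containing $u^\circ$ thus contribute $O(\sigma)p(t)$ to $\int j$, and can
be absorbed in the left-hand side of the flux identity.

\emph{Step 3: The main term.} For $s\notin\cR$ with $d\le K\sigma^{-2}$,
\eqref{upper} and Proposition~\ref{prop_w}(1) bound the remaining part of $|j|$ by
$N(t)\e^{-(\Phi(s)\wedge K-o(1))/\sigma^2}$. Its contribution to $h(t)$ is
negligible.

Let $s\in\cR$. Proposition~\ref{prop_w}(3), together with (T1) applied to
$w\e^{\Lambda(s,t)}/\tilde w-1$, gives $\sigma^2w_x=-w[S_x+O(\sigma)]$ at
$(\delta,s)$. Insert this and~\eqref{sharp} in~\eqref{current}. With
$m(s)=(V_x+S_x)(\delta,s)$ we have
$\frac12(S_x-V_x)-f=|\dot X_s|+\frac12m$, and hence
\[
j(s)=N(t)g(s)\bigl[1+O(\sigma+|m(s)|)\bigr]+O(u^\circ w^*).
\]

We show that $m$ is $O(\sigma)$ on average. For $s\in\cR$, the interval
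$[s-\sigma,s+\sigma]$ lies in $\cR_\kappa$. On it, the two Hamilton--Jacobi
equations show that $m$ is Lipschitz and that
\[
\Phi'=m\bigl(|\dot X_s|+\tfrac12m\bigr)-2\sigma^2,
\]
where the bracket is positive and of order one. So on one half of the interval,
$\Phi(s')\le\Phi(s)-c|m(s)||s'-s|+C\sigma^2$. Using $\e^y\ge y$, we obtain
$|m(s)|g(s)\le C\int_{s-\sigma}^{s+\sigma}g$. Integration over $\cR$ gives
$\int_\cR|m|g\le C\sigma\int_{\cR_\kappa}g$. We have proved
\begin{equation}\label{hg}
h(t)=[1+O(\sigma)]\int_\cR g(s)\dd s .
\end{equation}

\emph{Step 4: Passing to initial momenta.} By Proposition~\ref{prop_var}(1), the
map $\eta\mapsto s(\eta)$ is a bijection from
$\{\eta: s(\eta)\in\cR,\ I(\eta)\le V(\delta,s(\eta))+\kappa\}$ onto $\cR$. Near
each of these rays, the equation $X_s(\eta)=\delta$ defines a bi-Lipschitz
relation with $|J_s\dd\eta|=|\dot X_s\dd s|$. Since $D=A|J_s|$, these rays
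contribute exactly $\int_\cR g$ to~\eqref{defH}.

Every other ray has
$\Psi(\eta):=I(\eta)+S(\delta,s(\eta))+2\sigma^2(t-s(\eta))\ge\Phi_\star+\kappa/2$.
By~\eqref{SB} and $|\Lambda|\le C\sigma d$, the integrand of~\eqref{defH} is at
most $CD(\eta)\e^{-(1-C\sigma)\Psi/\sigma^2}$. By Lemma~\ref{lem_rays}(3), the
integral of $D$ over $\{\Psi\le k\}$ is at most $\sigma^{-2}\e^{Ck}$ for $k\ge1$.
Summing over $k$ shows that these rays are negligible.
\end{proof}

\subsection{Periodic forcing}

We first expand $\tilde w$ for large $d=t-s$, for any forcing. By
Lemma~\ref{lem_local}(3),
$|\varpi|=\sqrt2\,\e^{\theta_+(s)-d}[1+O(\e^{-d})]$ with a bounded function
$\theta_+$. The first variation of the action gives $\partial_tS=-\varpi^2/2$.
Writing $S^\infty(s)$ for the limit of $S(\delta,s)$ as $t\to\infty$, we get
$S-S^\infty=\frac14\varpi^2[1+O(\e^{-d})]$. Since $B=A\varpi^2/S_x$, with $A$ the
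amplitude of the time-reversed equation, we obtain for $d\ge1$
\begin{equation}\label{wexp}
\tilde w(\delta,s)=\sigma c_+(s)\,\e^{-S^\infty(s)/\sigma^2}\,
\cG'\bigl(d-\theta_+(s)-\ls\bigr)\,
\e^{O(\e^{-d}+\sigma^{-2}\e^{-3d})},
\end{equation}
where $c_+=\lim_{t\to\infty}2A/S_x\asymp1$.

\begin{proof}[Proof of Theorem~\ref{thm_per}]
The functions $V(\delta,s+nT)$ decrease in $n$ and are equicontinuous. They thus
converge uniformly to a periodic function $V^\infty(s)$, and
$\Pper=V^\infty+S^\infty$. Put $\cP=\{\Pper\le I_\star+\kappa/4\}$ and
\[
\cR'=\{s\in\cP\cap[L,t-L]:\ 2\sigma^2(t-s)\le\kappa/8\}.
\]
As $\Phi_\star\ge I_\star$, we have $\cR'\subset\cR$ for a large constant $L$. For
$t\ge\trel$ we have $\Phi_\star=I_\star+o(1)$. On $\cR\setminus\cR'$ we have
$\Phi\ge I_\star+c$. Indeed, if $s<L$ or $t-s<L$, then $|\eta|\ge c$ or
$|\varpi|\ge c$, and a fixed amount of action is saved by starting earlier or
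ending later. So we may replace $\cR$ by $\cR'$ in~\eqref{hg}.

Let $s\in\cP$ with $s\ge L$. Move the initial time to $-\ell\le0$, still starting
on $\bar x$. Proposition~\ref{prop_var} applies for every $\ell$, with final time
$s+L$. By Lemma~\ref{lem_local}(3), the map $\xi\mapsto X_s$ of Step~4 in its
proof converges in $C^1$ as $\ell\to\infty$, with error $O(\e^{-\mu(s+\ell)})$. By
part (1) of the proposition, the parameters of all these minimisers lie in one
interval on which $|\partial_\xi X_s|\ge c$. So the parameters converge at the
same rate. Hence $|\dot X_s|A=c_-(s)[1+O(\e^{-\mu s})]$ for $\ell=0$, and the
initial momentum satisfies
\[
|\eta_\ell|=c_1(s)\,\e^{\alpha(s,-\ell)}\bigl[1+O(\e^{-\mu(s+\ell)})\bigr],
\]
where $c_-,c_1\asymp1$ are periodic. By the first variation,
$V(\delta,s)-V^\infty(s)=\frac12\int_0^\infty\eta_\ell^2\dd\ell$. This equals
$\frac12\e^{2\theta_-(s)-2\mu s}[1+O(\e^{-\mu s})]$ for a bounded periodic function
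$\theta_-$.

Put $C_0=c_-c_+$, $\xi_-=\e^{-\mu s}/\sigma$ and $\xi_+=\e^{-d}/\sigma$.
By~\eqref{wexp}, on $\cR'$ the function $g$ equals the integrand of~\eqref{per1}
multiplied by
\[
\exp O\bigl(\sigma(1+\xi_-^3+\xi_+^3+|\log\xi_+|)\bigr),
\]
where the last term comes from $\Lambda$. The product $\cG\cG'$ in~\eqref{per1} is
at most $C\xi_+^2\e^{-c(\xi_-^2+\xi_+^2)}$, and $\sigma\xi_\pm$ is small when $L$
is large. So this factor changes $\cG\cG'$ by at most
$C\sigma\xi_+\e^{-c\xi_+^2}$.

Now fix $s$ modulo $T$ and sum over its translates. The errors add up to
$O(\sigma)$, and the translates outside $\cR'$ contribute $O(\e^{-c/\sigma^2})$.
The sum $\Sigma(s)$ of $\cG\cG'$ over all translates is of order one, because for
$t\ge\trel$ one of them has $\xi_-\le1$ and $\xi_+\asymp1$. This
proves~\eqref{per1}.

In the non-degenerate case, the implicit function theorem shows that near
$s^\star$ the function $\Pper$ is $C^3$ and $C_0,\theta_\pm$ are Lipschitz. Then
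$\Sigma$ is Lipschitz, uniformly in $\sigma$ and $t$. Laplace's method gives
$h=\sigma C_\star\e^{-I_\star/\sigma^2}\Sigma(s^\star)[1+O(\sigma)]$. We have
$1-\cG\le C(1\wedge\xi_-^2)$ and $\xi_-=(\e^{-t'}/\xi_+)^\mu$. Replacing $\cG$ by
$1$ therefore changes $\Sigma$ by $O((1+t')\e^{-2(1\wedge\mu)t'})$, which
gives~\eqref{per2}. Finally, $\int_0^TQ=1$, and
$N(\trel)=1-O(\e^{-c/\sigma^2})$ by Lemma~\ref{lem_conc}.
Integrating~\eqref{per2} gives~\eqref{per3}.
\end{proof}

\subsection{Slow forcing}

\begin{proof}[Proof of Theorem~\ref{thm_slow}]
Let $\omega=\Omega\sigma^2$. Deterministic solutions started in $[\rho,M+2]$ enter
a fixed neighbourhood of $x_-$, on which $F_x\le-c$, within a time bounded
uniformly in $\omega$. Hence H1--H3 hold uniformly for small $\omega$, and
$\bar x=x_-+O(\omega)$. We evaluate~\eqref{hg}.

Put $U(x,\vt)=2\int_0^xF(y,\vt)\dd y$. Along any path, with $P=\dot X-F$,
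\begin{equation}\label{frozen}
\tfrac12P^2=\tfrac12(P+2F)^2-\frac{\mathrm dU}{\mathrm dr}+\omega U_\vt ,
\end{equation}
and the same holds with $U-\Delta$ in place of $U$. Along a ray, the energy
$\frac12P(P+2F)$ has derivative $\omega PF_\vt$.

On the ray that defines $S^\infty(s)$, both $X$ and $P$ are of order
$\e^{-(r-s)}$, and $F_\vt=O(X)$. So $P+2F=O(\omega\e^{-(r-s)})$. On the minimiser
for $s\in\cR$, Lemma~\ref{lem_rays}(1) gives
$|P_{r'}|\le C\e^{-c(r-r')}|P_r|$ for $r'\le r$. So $P+2F=O(\omega+\e^{-cs})$ and
$X_r-x_-=O(\omega+\e^{-c(s-r)})$. Suppose $s\ge2\log^2\omega$. Then both rays
converge to the frozen solution of $\dot X=-F$ through $\delta$.
Integrate~\eqref{frozen} over $[s,\infty)$, and its version with $U-\Delta$ over
$[s-\log^2\omega,s]$. Uniformly in such $s$, this gives
\begin{equation}\label{slowaction}
V(\delta,s)+S^\infty(s)=\Delta(\omega s)+\omega\Delta_1(\omega s)+o(\omega),
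\end{equation}
where, by Fubini's theorem,
\[
\Delta_1=\int_0^\delta\frac{U_\vt}F\dd x+\int_\delta^{x_-}\frac{U_\vt-\Delta'}F\dd x
=2\int_0^{x_-}F_\vt(x)\log\frac{\zeta(\delta)}{\zeta(x)}\dd x .
\]
For smaller $s\in\cR$, integrating from time $0$ still gives the lower bound
$\Delta(\omega s)-o(1)$.

Using truncated frozen solutions as test paths, we see that
$\Phi(s)\le\Xi(\omega s)+\kappa/4$ when $s$ and $t-s$ exceed a large constant $L$.
Hence $\cR$ contains all $s\le t-L$ for which $\omega s$ lies in a small fixed
neighbourhood of $\vt_\star$, and $\Phi_\star=\Xi(\vt_\star)+o(1)$. The rest of
$\cR$ is negligible.

By Lemma~\ref{lem_local}(3), the amplitudes converge to those of the frozen
equation. There $V_x=-2F$, so $A$ is constant by~\eqref{HJ} and equals
$(|F_x(x_-)|/\pi)^{1/2}$. In the same way $c_+=1/\sqrt\pi F(\delta)$. The frozen
ray with final momentum $\varpi$ takes the time
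\[
d=\int_0^\delta\frac{\mathrm dx}{\sqrt{F^2+\varpi^2}}
=\log\frac{2\zeta(\delta)}{|\varpi|}+o(1),
\]
so $\e^{\theta_+}=\sqrt2\,\zeta(\delta)$. By~\eqref{wexp} and~\eqref{slowaction},
\begin{equation}\label{slowg}
g(s)=\frac{|F_x(x_-)|^{1/2}}\pi\,\e^{-\Delta/\sigma^2-\Omega\Delta_1-\Lambda}\,
\cG'\Bigl(d-\log\frac{\sqrt2\,\zeta(\delta)}\sigma+o(1)\Bigr)
\e^{o(1)+O(\e^{-d}+\sigma^{-2}\e^{-3d})},
\end{equation}
with the frozen quantities evaluated at $\omega s$.

In the direct regime, put $d=y+\log(\sqrt2\,\zeta(\delta,\vt)/\sigma)$. For fixed
$y$, we have $\Delta(\omega s)/\sigma^2=\Delta(\vt)/\sigma^2-2\nu d+o(1)$ and
$\Lambda=o(1)$. Since $\Omega\Delta'\le2-c$ near $\vt$, the normalised integrand is
dominated by $C\e^{-c|y|}$. Now
$\int\e^{2\nu y}\cG'(y)\dd y=2^{-\nu}\Gamma(1-\nu)$. The powers of $\zeta(\delta)$
cancel because $2\Omega\int_0^{x_-}F_\vt=2\nu$, and we obtain~\eqref{slow1}.

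In the lingering regime, the factor $\cG'$ in~\eqref{slowg} is equivalent to
$2\zeta(\delta)^2\sigma^{-2}\e^{-2d}$. Put $\omega s=\vt_\star+\sigma y$, so that
$\mathrm ds=\mathrm dy/\Omega\sigma$. Regarding $\beta_2=\frac12F_{xx}(0,\cdot)$
and $\beta_3$ as functions of the slow time, \eqref{deflambda} gives, for fixed
$y$,
\[
\Lambda=\frac6{\sqrt\pi\,\Omega}\Bigl[\frac1\sigma\int_{\vt_\star}^\vt\beta_2
-\beta_2(\vt_\star)y\Bigr]
+\frac1\Omega\int_{\vt_\star}^\vt\Bigl(6\beta_3-\beta_2^2\int_0^\infty\cK\Bigr)+o(1).
\]
Also
$\Delta(\omega s)/\sigma^2+2d=\Xi(\vt_\star)/\sigma^2+\frac12\Delta''(\vt_\star)y^2+o(1)$.
The normalised integrand is dominated by $C\e^{-cy^2+C|y|}$, and a Gaussian
integral gives~\eqref{slow2}. In both cases $N(t)\to1$ by Lemma~\ref{lem_conc}.
\end{proof}

\appendix
\section{Appendix}

Parabolic equations are understood in the Sobolev spaces
$W^{2,1}_{p,\mathrm{loc}}$ with $p$ large. It\^o's formula and the maximum principle
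hold in these spaces~\cite{Krylov,Lieberman}. We use three standard facts.

\begin{itemize}
\item[(T1)] Let $\varphi_r=\frac12\sigma^2\varphi_{xx}+b_1\varphi_x+b_0\varphi+g$,
with bounded measurable $b_0,b_1$, in the box
$\mathcal Q=\{|x-x_1|<\sigma^2,\ r_1-\sigma^2<r\le r_1\}$. Then
\[
(|\varphi|+\sigma^2|\varphi_x|)(x_1,r_1)
\le C\sigma^{-4}\iint_{\mathcal Q}|\varphi|+C\sigma^2\sup_{\mathcal Q}|g| .
\]
The same holds in a half-box on whose side $x=x_1$ the solution vanishes, and
$\varphi_x$ is continuous up to that side. These are the local maximum principle
and the $W^{2,1}_p$ estimate~\cite[Chapter~VII]{Lieberman}, after rescaling $x$ and
$r$ by $\sigma^2$. For backward equations the box is reflected in time. Solutions
with locally vanishing initial data are extended by zero.
\item[(T2)] For fixed $L,k,\epsilon>0$ and small $\sigma$, the probability that
$\sigma W$ is at uniform distance more than $\epsilon$ on $[0,L]$ from
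$\{\phi:\phi_0=0,\ \frac12\int\dot\phi^2\le k\}$ is at most
$\e^{-(k-\epsilon)/\sigma^2}$ \cite[Section~3.2]{FW}. By Gronwall's lemma, this
transfers to equations with additive noise, uniformly over drifts with a given
Lipschitz constant.
\item[(T3)] (Khasminskii's lemma.) If $\E\int|q(Y_r,r)|\dd r\le\epsilon<1$ on a time
interval, for a Markov process $Y$ started at any point and any time of that
interval, then $\E\exp\int|q|\le1/(1-\epsilon)$. This follows by expanding the
exponential.
\end{itemize}

\begin{lemma}\label{lem_conf}
Let $\mathrm dZ=b_r\dd r+\sigma g_r\dd W$, possibly killed, with $|g_r|\le1$ and
$Z_rb_r\le-kZ_r^2+C\sigma^2$. Then for $0<k'<k$,
\[
\E\,\e^{k'Z_r^2/\sigma^2}\le C'\e^{k'Z_0^2/\sigma^2},\qquad
\PP\Bigl\{\sup_{r\le L}|Z_r|\ge\rho\Bigr\}\le C'(1+L)\e^{-k'(\rho^2-Z_0^2)/\sigma^2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, the drift of $U=\e^{k'Z^2/\sigma^2}$ is at most
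$U[C-2k'(k-k')Z^2/\sigma^2]\le C'-U$. Gronwall's lemma gives the first bound, and
optional stopping gives the second.
\end{proof}

The last lemma describes the rays issued from a stable solution. Let $F(z,r)$ have
six bounded $z$-derivatives for $|z|\le1$, with $F(0,r)=0$. Assume that
$\alpha(s,r)=\int_r^sF_z(0,r')\dd r'\le M-(s-r)/M$. Put
$v(s)=\int_0^s\e^{2\alpha(s,r)}\dd r\asymp s\wedge1$. We consider the solutions of
$\dot z=F+P$, $\dot P=-F_zP$ with $z_0=0$ and $P_0=\eta$, and write
$J=\partial z/\partial\eta$.

\begin{lemma}\label{lem_local}
For small $\delta_0$, the following holds uniformly in $s>0$.
\begin{enumerate}
\item The map $\eta\mapsto z_s$ sends an interval around $0$ diffeomorphically onto
$[-\delta_0,\delta_0]$. These rays satisfy
$z_r/z_s\asymp\e^{\alpha(s,r)}v(r)/v(s)$. Let $V(z,s)$ be the action of the ray with
$z_s=z$, and let $A=(P_s/2\pi\eta J_s)^{1/2}$. Then $V_z=P_s$ and
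\begin{equation}\label{HJ}
V_s+FV_z+\tfrac12V_z^2=0,\qquad A_s+(F+V_z)A_z+(F_z+\tfrac12V_{zz})A=0 .
\end{equation}
The functions $vP_s/z$, $\ \eta\,\e^{-\alpha(s,0)}/P_s$ and $\sqrt{2\pi v}\,A$ equal
$1$ at $z=0$ and have two bounded $z$-derivatives.
\item Each of these rays is the unique minimiser of the action among paths in
$|z|\le\delta_0$, if it stays in that set. If $|z_s|$ is small enough, it is the
unique minimiser among all paths.
\item Suppose that $F$ satisfies the assumptions on $(-\infty,s]$, and move the
initial time to $s-d$. As $d\to\infty$, the three functions in {\rm(1)} converge in
$C^1$, with error $O(\e^{\alpha(s,s-d)})$. Within this class, the limits depend
continuously on $F$, for locally uniform convergence of $F$ and its
$z$-derivatives.
\end{enumerate}
\end{lemma}

At the unstable orbit the rays are monotone, by~\eqref{bx}, so they do stay in
$[0,\delta_0]$.

\begin{proof}
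Write $F/z=F_z(0,r)+G_1$ and $F_z=F_z(0,r)+G_2$, so that $G_i(0,r)=0$. With
$\xi=v(s)P_s$, the ray equations are equivalent to $z=\xi\,\cT(z)$, where
\[
\cT(z)_r=\frac1{v(s)}\int_0^r\exp\Bigl\{\alpha(r,r')+\alpha(s,r')
+\int_{r'}^rG_1(z)+\int_{r'}^sG_2(z)\Bigr\}\dd r' .
\]
Use the norm $\sup|z|+\int_0^s|z|$. On its unit ball, the integrals of $G_i(z)$ are
bounded together with four derivatives, and
$\cT(0)_r=\e^{\alpha(s,r)}v(r)/v(s)$ has bounded norm. So $\cT$ is bounded in $C^4$,
uniformly in $s$, and $\cT(z)\asymp\cT(0)$. For $|\xi|$ below a fixed constant there
is thus a unique fixed point in the ball, with four bounded $\xi$-derivatives. It
satisfies $z_s=\xi+O(\xi^2)$. With $E(\xi)=\int_0^sG_2(z)$, we have
\[
\eta=P_s\,\e^{\alpha(s,0)+E(\xi)},\qquad
2\pi vA^2=\frac{1+\xi E'(\xi)}{\partial_\xi z_s}.
\]
This proves the bounds in (1). By uniqueness, for small $\delta_0$ the restriction
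of such a ray to $[0,r]$ is the fixed point for the final time $r$. The rays
therefore form a field, and~\eqref{HJ} follows by the method of characteristics.

For a path in $|z|\le\delta_0$, the action minus $V$ at its end point equals
$\frac12\int(\dot z-F-V_z)^2$. A path that reaches $|z|=\delta_0$ at a time $r\le s$
has action at least $\delta_0^2/4v(r)\ge c\delta_0^2/v(s)$, whereas
$V\le z^2/v(s)$. This proves (2).

For (3), extend all paths by zero to $(-\infty,s]$. The maps $\cT$ for the initial
times $s-d$ and $-\infty$ differ by $O(\e^{\alpha(s,s-d)})$ in $C^3$ on the unit
ball. Hence their fixed points, and the functions $E$, differ by the same amount in
$C^2$. Continuity in $F$ follows in the same way, by dominated convergence in the
formula for $\cT$.
\end{proof}

\end{document}
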